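\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Classification of twist tori]{Hamiltonian classification of twist tori\\ in projective spaces and balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chekanov and Schlenk attached a monotone Lagrangian torus, called a twist torus, to each rooted forest with $n$ leaves. We classify these tori in $\PP^n$ and in $\CC^n$ for every $n$. In $\PP^n$ the complete invariant is the list of the ways in which the vertices divide their leaves among their children. In particular, non-isomorphic forests can give Hamiltonian isotopic tori exactly when $n\ge7$. In $\CC^n$ the complete invariant is the number of trees, so there are only $n$ classes.

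For binary forests we also classify the tori in balls of every size. If the discs of Maslov index two have area $1$, the first classification holds up to capacity $n+1$, and the second holds for every larger capacity.
\end{abstract}

\maketitle

\section{Introduction}

The first monotone Lagrangian tori in $\CC^n$ that are not Hamiltonian isotopic to products of circles were found by Chekanov \cite{Ch96}. Chekanov and Schlenk \cite{CS10} then introduced an operation that ``twists'' one coordinate of a Lagrangian submanifold into several. Iterating it produces a torus for each rooted forest with $n$ leaves. These \emph{twist tori} are small enough to be placed monotonically in $\PP^n$, and they have become standard examples in Floer theory and mirror symmetry (see \cite{Au07} and \cite{PT}, for instance). Infinite families of other monotone tori were later constructed in $\PP^2$ \cite{Vi}, in $\PP^n$ \cite{CHW} and in $\CC^3$ \cite{Au15}.

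The basic question about twist tori is which forests give the same torus. The note \cite{CS10} explains how to tell twist tori apart by the displacement energy of their neighbours. It is an announcement, however, and we know of no complete account of the classification in higher dimensions. The number of forests grows exponentially with $n$, and one might expect them all to give different tori, at least in $\PP^n$.

We answer the question in $\PP^n$ and in $\CC^n$. Each vertex of a forest that is not a leaf divides the leaves below it among its children, and so defines a partition of an integer. We call the list of these partitions the \emph{profile} of the forest. Theorem \ref{thm:proj} states that two twist tori in $\PP^n$ are Hamiltonian isotopic if and only if they are symplectomorphic, and that this happens if and only if the profiles agree. The profile determines the forest for $n\le6$, but not for any $n\ge7$. Theorem \ref{thm:flat} states that in $\CC^n$ only the number of trees survives. Thus the exponentially many twist tori in $\CC^n$ form exactly $n$ Hamiltonian isotopy classes.

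The balls $B^{2n}(R)$ interpolate between these two answers. When the discs of Maslov index two have area $1$, every forest has a twist torus in $B^{2n}(R)$ for each $R>n$. The classification by profiles holds for all $R\le n+1$. For binary forests we prove that this range is sharp: as soon as $R>n+1$, the number of trees is a complete invariant (Theorem \ref{thm:ball}). A dependence on the size of the ball was found for non-monotone product tori in \cite{CS16}.

The main new construction is an isotopy that exchanges two subtrees of a forest. It needs only as much extra capacity as the difference between their numbers of leaves. It is built from a path in $U(2)$, a device that goes back to \cite{Ch96} and underlies the symmetric probes of \cite{ABM} and \cite{Br}. For the obstructions we use the method of versal deformations of \cite{Ch96} and \cite{CS10}. We compute the resulting invariant for every forest, using the description of holomorphic discs on toric fibers in \cite{CO}, and show that it carries exactly the profile. The classification in $\CC^n$ needs one more ingredient, the $h$-principle of Gromov and Lees.

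For forests that are not binary we do not determine the capacity at which the classification changes. This is discussed in Section \ref{sec:discussion}.

\section{Forests and their polytopes}\label{sec:forests}

Throughout the paper $n\ge2$.

\begin{definition}
A \emph{forest} is a finite disjoint union of rooted trees in which each vertex has either no children or at least two. Vertices of the first kind are \emph{leaves}, and the others are \emph{internal}. A tree may consist of a single leaf. The forest is \emph{binary} if each internal vertex has two children.
\end{definition}

We write $n$ for the number of leaves, $r$ for the number of trees and $k(v)$ for the number of children of $v$. The sum of $k(v)-1$ over the internal vertices is $n-r$. We do not distinguish isomorphic forests.

\begin{definition}
The \emph{weight} $w(v)$ is the number of leaves in the subtree with root $v$. The \emph{splitting} of an internal vertex $v$ is the unordered partition of $w(v)$ into the weights of its children. The \emph{profile} of a forest is the multiset of the splittings of its internal vertices.
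\end{definition}

\begin{example}\label{ex:three}
There are two trees with three leaves. The tree $A$ with one internal vertex has profile $\{1+1+1\}$. The binary tree $B$ has profile $\{2+1,\ 1+1\}$.
\end{example}

Suppose that the subtrees with roots $u$ and $v$ are disjoint. The \emph{exchange} at $u,v$ detaches them and puts each in the place of the other. Here $u$ and $v$ may be roots or leaves. An exchange preserves $n$ and $r$. We call $|w(u)-w(v)|$ its \emph{cost}.

\begin{lemma}\label{lem:zero}
Two forests with $n$ leaves have the same profile if and only if they are related by exchanges of cost $0$.
\end{lemma}

\begin{proof}
An exchange of cost $0$ changes no weight and no splitting.

Conversely, suppose that the profiles agree. Identify the two vertex sets so that weights and splittings match. The forests are then two parent maps $\pi,\pi'$ on one set, where the parent of a root is an extra symbol $*$. For each $w$ and each vertex $y$, the two maps send equally many vertices of weight $w$ to $y$. By subtraction the same holds for $y=*$. Hence $\pi'=\pi\circ\sigma$ for a weight-preserving permutation $\sigma$.

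Write $\sigma$ as a product of transpositions of vertices of equal weight. Weights decrease strictly from parent to child, so two such vertices have disjoint subtrees. Composing the parent map with their transposition is an exchange of cost $0$.
\end{proof}

\begin{lemma}\label{lem:one}
Two binary forests with the same $n$ and $r$ are related by exchanges of cost $1$.
\end{lemma}

\begin{proof}
We may assume $r<n$. Choose a maximal descending path of internal vertices that starts at a root. The children of its last vertex are leaves. If some internal vertex is off the path, so are its descendants, and therefore some vertex $u$ of weight $2$ is off the path. Exchange $u$ with a child of the last vertex. This has cost $1$ and gives a binary forest with a longer path. Eventually all internal vertices lie on one path, and such a binary forest is determined by $n$ and $r$.
\end{proof}

We now attach a lattice polytope to a forest $F$. For an internal vertex $v$, let $\epsilon_e$ be the basis of $\ZZ^{k(v)}$ indexed by the children $e$ of $v$. Let $\Lambda_v\subset\ZZ^{k(v)}$ and $V_v\subset\RR^{k(v)}$ consist of the vectors with coordinate sum zero. Put
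\[
S_v=\conv\Big\{\,w(v)\epsilon_e-\sum_{e'}w(e')\epsilon_{e'}\ \Big|\ e\text{ a child of }v\Big\}\subset V_v,
\]
where $e'$ also runs over the children of $v$. This is a full-dimensional simplex. Its edges have lattice length $w(v)$, and the origin has barycentric coordinates $w(e)/w(v)$.

\begin{definition}
Let $n_1,\dots,n_r$ be the weights of the roots, and let $x_1,\dots,x_r$ be the basis of $\ZZ^r$. In the lattice $\Gamma(F)=\ZZ^r\oplus\bigoplus_v\Lambda_v$ we define the lattice polytopes
\[
\Pi(F)=-\sum_j n_jx_j+\sum_vS_v,\qquad
\Delta(F)=\conv\big(\{x_1,\dots,x_r\}\cup\Pi(F)\big).
\]
\end{definition}

\begin{prop}\label{prop:polytope}
If a linear isomorphism $g:\Gamma(F)\to\Gamma(F')$ takes $\Delta(F)$ to $\Delta(F')$, then $F$ and $F'$ have the same profile.
\end{prop}

\begin{proof}
The projection to $\RR^r$ sends $x_1,\dots,x_r$ and $\Pi(F)$ to $r+1$ affinely independent points. Therefore the vertices of $\Delta(F)$ are the $x_j$ and the vertices of $\Pi(F)$.

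Call a vertex \emph{long} if its difference with some other vertex is not primitive. If $F$ has no internal vertex, then $\Delta(F)=\conv\{x_1,\dots,x_n,-\sum x_j\}$ has no long vertex. Suppose that $F$ has an internal vertex, and choose one, $v$, whose children are all leaves. Every vertex of $S_v$ has a coordinate equal to $-1$. So the difference between $x_j$ and any vertex of $\Pi(F)$ is primitive, and $x_j$ is not long. Every vertex of $\Pi(F)$ is long, because $w(v)\ge2$.

We may therefore assume that both forests have internal vertices, and then $g$ takes $\{x_j\}$ to $\{x_j'\}$ and $\Pi(F)$ to $\Pi(F')$. The space $Y=\bigoplus_vV_v$ is the direction space of $\Pi(F)$. Hence $g$ respects the decomposition $\RR^r\oplus Y$, and it takes the product of simplices $\sum S_v$ to the corresponding product for $F'$.

Consider the direct sum decompositions of $Y$ in which each edge direction of this product lies in a summand. The three edge directions of a triangle must lie in the same summand. Thus $Y=\bigoplus V_v$ is the unique finest such decomposition. It follows that there is a bijection $v\mapsto v'$ of internal vertices with $g(\Lambda_v)=\Lambda_{v'}$ and $g(S_v)=S_{v'}$. The edge length of $S_v$ and the barycentric coordinates of the origin determine the splitting of $v$.
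\end{proof}

\section{Twist tori}\label{sec:twist}

We recall the construction of \cite{CS10}, in action-angle coordinates. Write $z_j=\sqrt{I_j/\pi}\,e^{2\pi i\theta_j}$, so that the standard form on $\CC^n$ is $\omega=d\lambda$ with $\lambda=\sum I_j\,d\theta_j$. Let $D(c)\subset\CC$ be the open disc of area $c$ about $0$, and put
\[
B^{2n}(R)=\Big\{\sum I_j<R\Big\},\qquad T(a_1,\dots,a_n)=\{I_j=a_j\text{ for all }j\}.
\]
We give $\PP^n$ the Fubini--Study form for which a line has area $n+1$. The complement of a hyperplane is then $B^{2n}(n+1)$.

A smooth path $f_t$ of Lagrangian embeddings of a closed manifold into an open set $O\subset\CC^n$ is an \emph{exact isotopy} if the class $[f_t^*\lambda]$ is constant. Its images are then carried along by a Hamiltonian isotopy with compact support in $O$.

\begin{definition}
A \emph{strip map} is an embedding $\psi=(s,\varphi):\overline{D(c)}\to(0,\infty)\times(0,1)$ with $ds\wedge d\varphi=\omega$.
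\end{definition}

For $k\ge2$ let $T_k=\{\alpha\in(\RR/\ZZ)^k\mid\sum\alpha_j=0\}$. We write the points of $T^*T_k$ as $(\alpha,p)$, where $p\in\RR^k$ and $\sum p_j=0$. For small $p$, a strip map defines a map $\Phi_\psi(z,\alpha,p)\in\CC^k$ by
\begin{equation}\label{eq:twist}
I_j=s(z)+p_j,\qquad \theta_j=\alpha_j+\varphi(z)/k .
\end{equation}
It is injective, since $s$ is the mean of the $I_j$ and $\varphi\in(0,1)$ represents $\sum\theta_j$. Moreover
\[
\Phi_\psi^*\lambda=s\,d\varphi+p\cdot d\alpha .
\]
This differs from $\lambda+p\cdot d\alpha$ by an exact form, so $\Phi_\psi$ is an \emph{exact} symplectic embedding.

\begin{definition}
\emph{Twist data} of size $b>1$ for a forest $F$ consist of
\begin{enumerate}
\item a number $c_v>1$ for each vertex, with $c_v=b$ at the leaves;
\item a strip map $\psi_v=(s_v,\varphi_v)$ on $\overline{D(c_v)}$ for each internal vertex, such that $s_v<c_e$ for every child $e$ of $v$.
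\end{enumerate}
\end{definition}

Start with one complex coordinate for each root. Go through the internal vertices, parents before children, and use $\Phi_{\psi_v}$ to replace the coordinate of $v$ by coordinates for its children. Operations on different coordinates commute, so the order does not matter. Put $Q=\prod_vT_{k(v)}$, a torus of dimension $n-r$. After numbering the leaves we obtain, for small $\delta$, an exact symplectic embedding
\begin{equation}\label{eq:PhiF}
\Phi_F:\prod_{\text{roots }v}D(c_v)\times\{(\alpha,p)\in T^*Q\mid |p|<\delta\}\longrightarrow D(b)^n .
\end{equation}

\begin{definition}
The \emph{twist torus} of these data is
\[
\Theta(F)=\Phi_F\big(T(1,\dots,1)\times Q\times\{0\}\big).
\]
A twist torus \emph{in $B^{2n}(R)$}, where $R>n$, is one of size $b\le R/n$. A twist torus \emph{in $\PP^n$} is a twist torus in $B^{2n}(n+1)$.
\end{definition}

The forest without internal vertices gives the Clifford torus, and the tree with two leaves gives the Chekanov torus. In general $H_1(\Theta(F);\ZZ)=\Gamma(F)$.

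\begin{lemma}\label{lem:choices}
The Hamiltonian isotopy class of a twist torus in $B^{2n}(R)$ depends only on its forest.
\end{lemma}

\begin{proof}
Renumbering the leaves is a unitary map, and $U(n)$ is connected. A path of twist data of size $R/n$ gives an exact isotopy in the ball. So it suffices to deform any two sets of data to a common one.

We use the standard fact that the symplectic embeddings of a closed disc into an open rectangle of larger area form a non-empty connected space. Fix a small $\varepsilon>0$. For each depth $d\ge0$ fix a strip map $\psi^d$ on $\overline{D(1+(d+1)\varepsilon)}$ with $s<1+(d+2)\varepsilon$. At each internal root, lower $c_v$ to $1+\varepsilon$ by restricting $\psi_v$, and deform the restriction to $\psi^0$. We may then lower $c_v$ to $1+2\varepsilon$ at the internal vertices of depth one and deform their maps to $\psi^1$. Continuing in this way, we reach data that depend only on $\varepsilon$ and the maps $\psi^d$.
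\end{proof}

The linear coordinates on $\CC^r\times T^*Q$ trivialize its tangent bundle. We may thus regard $d\Phi_F$ as a map into $Sp(2n,\RR)$.

\begin{lemma}\label{lem:gauss}
The map $d\Phi_F$ is null-homotopic.
\end{lemma}

\begin{proof}
By the chain rule it suffices to treat a single $\Phi_\psi$. By \eqref{eq:twist},
\[
d\Phi_\psi(z,\alpha,p)=\operatorname{diag}(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_k})\cdot d\Phi_\psi(z,0,p).
\]
The second factor is defined on a contractible set. The first is a product of $k-1$ loops in $SU(k)$, one for each of $\alpha_1,\dots,\alpha_{k-1}$, and $SU(k)$ is simply connected.
\end{proof}

In particular, the root circles of $\Theta(F)$ have Maslov index $2$ and area $1$, while both quantities vanish on $Q$. Hence twist tori are monotone in $\CC^n$ and in $\PP^n$.

\section{Classification of twist tori}\label{sec:class}

Let $e_M(L)$ be the displacement energy of $L\subset M$ for the norm $\int(\max H_t-\min H_t)\,dt$. For a closed Lagrangian $L$ and a small class $\xi\in H^1(L;\RR)$, let $L_\xi$ be the graph, in a Weinstein neighbourhood, of a small closed form in that class. Chekanov \cite{Ch96} observed that the germ of $\xi\mapsto e_M(L_\xi)$ at $0$ is independent of the choices. It is therefore preserved by symplectomorphisms of $M$. For a twist torus we write $\xi=(t,p)$ and take
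\[
\Theta_\xi=\Phi_F\big(T(1+t_1,\dots,1+t_r)\times Q\times\{p\}\big).
\]

The classification rests on three statements, which we prove in Sections \ref{sec:exchange}, \ref{sec:energy} and \ref{sec:subcritical}.
\smallskip

\noindent{\bf[Exchange theorem]} {\it If $F'$ is obtained from $F$ by an exchange of cost $\kappa$, and $R>n+\kappa$, then $\Theta(F)$ and $\Theta(F')$ are Hamiltonian isotopic in $B^{2n}(R)$.}
\smallskip

\noindent{\bf[Energy formula]} {\it For $\xi=(t,p)$ in an open dense subset of a neighbourhood of $0$,
\[
e_{\CC^n}(\Theta_\xi)=1+\min_jt_j,\qquad e_{\PP^n}(\Theta_\xi)=1+\min_{y\in\Delta(F)}\langle y,\xi\rangle .
\]}

\noindent{\bf[Uniqueness theorem]} {\it Twist tori whose forests have the same numbers of leaves and of trees are Hamiltonian isotopic in $\CC^n$.}
\medskip

We first derive the main results from them. In what follows $F$ and $F'$ are forests with $n$ leaves.

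\begin{theorem}\label{thm:proj}
Let $n<R\le n+1$. The following are equivalent.
\begin{enumerate}
\item $F$ and $F'$ have the same profile.
\item $\Theta(F)$ and $\Theta(F')$ are Hamiltonian isotopic in $B^{2n}(R)$.
\item $\Theta(F)$ and $\Theta(F')$ are Hamiltonian isotopic in $\PP^n$.
\item A symplectomorphism of $\PP^n$ takes $\Theta(F)$ to $\Theta(F')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:zero} and the exchange theorem show that (1) implies (2). By Lemma \ref{lem:choices}, (2) implies (3), and clearly (3) implies (4).

Assume (4), and let $g:\Gamma(F)\to\Gamma(F')$ be the induced map on first homology. The two germs of displacement energy correspond under $g$. By the energy formula,
\[
\min_{y\in g\Delta(F)}\langle y,\xi\rangle=\min_{y\in\Delta(F')}\langle y,\xi\rangle
\]
on a dense subset of a neighbourhood of $0$. Both sides are continuous and positively homogeneous, so they agree everywhere. Thus $g\Delta(F)=\Delta(F')$, and Proposition \ref{prop:polytope} gives (1).
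\end{proof}

\begin{theorem}\label{thm:flat}
The tori $\Theta(F)$ and $\Theta(F')$ are Hamiltonian isotopic in $\CC^n$ if and only if $F$ and $F'$ have the same number of trees. Otherwise no symplectomorphism of $\CC^n$ takes one to the other. In particular there are exactly $n$ classes of twist tori in $\CC^n$.
\end{theorem}

\begin{proof}
The uniqueness theorem provides the isotopies. Conversely, if the tori are symplectomorphic, the preceding argument with $e_{\CC^n}$ gives a linear isomorphism between $\conv\{x_1,\dots,x_r\}$ and $\conv\{x'_1,\dots,x'_{r'}\}$. Hence $r=r'$. Every value $1\le r\le n$ occurs.
\end{proof}

\begin{theorem}\label{thm:ball}
Let $F$ and $F'$ be binary, and let $R>n$. Then $\Theta(F)$ and $\Theta(F')$ are Hamiltonian isotopic in $B^{2n}(R)$ if and only if one of the following holds:
\begin{enumerate}
\item $R\le n+1$ and the forests have the same profile;
\item $R>n+1$ and the forests have the same number of trees.
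\end{enumerate}
\end{theorem}

\begin{proof}
The case $R\le n+1$ is part of Theorem \ref{thm:proj}. For $R>n+1$ the condition is necessary by Theorem \ref{thm:flat}. It is sufficient by Lemma \ref{lem:one} and the exchange theorem.
\end{proof}

\section{Exchange of subtrees}\label{sec:exchange}

We need strip maps that waste almost no area on any concentric disc. Maps of this kind are standard in embedding problems (see \cite[Chapter 3]{Sch}).

\begin{lemma}\label{lem:strip}
For all $c,\eta>0$ there is a strip map on $\overline{D(c)}$ with $s(z)<\pi|z|^2+\eta$.
\end{lemma}

\begin{proof}
Choose $0=a_0<a_1<\dots<a_N=c$ with steps smaller than $\eta/2$. Choose smooth closed discs $E_i\subset(0,a_i+\eta/2)\times(0,1)$ of area $a_i$, each in the interior of the next. Rectangles with rounded corners will do. Take an orientation-preserving embedding of $\overline{D(c)}$ that maps each $\overline{D(a_i)}$ onto $E_i$.

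The pulled-back area form differs from $\omega$ by $d\beta$, where $\beta$ has integral zero over each circle $\partial D(a_i)$. After subtracting an exact form, $\beta$ pulls back to zero on these circles. Moser's isotopy then preserves the circles and makes the embedding symplectic. If $a_{i-1}\le\pi|z|^2\le a_i$, we obtain $s(z)<a_i+\eta/2<\pi|z|^2+\eta$.
\end{proof}

\begin{theorem}[Exchange theorem]\label{thm:exchange}
If $F'$ is obtained from $F$ by an exchange of cost $\kappa$, and $R>n+\kappa$, then $\Theta(F)$ and $\Theta(F')$ are Hamiltonian isotopic in $B^{2n}(R)$.
\end{theorem}

\begin{proof}
Let the exchange be at $u,v$. Choose $0<\varepsilon<1/2$ with $n+\kappa+3n\varepsilon<R$, and put $\eta=\varepsilon/n$. Let $\psi$ be a strip map on $\overline{D(4)}$ as in Lemma \ref{lem:strip}.

Use $\psi$, with $p=0$, at every internal vertex of the subtree with root $u$. Each step raises the action coordinates by less than $\eta$, and the depth is less than $n$. The composite is therefore a well-defined embedding
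\[
\Psi_u:D(3)\times Q_u\to\CC^{w(u)},
\]
where $Q_u$ is a torus of dimension $w(u)-1$. The form $\Psi_u^*\lambda$ differs from the form $\lambda$ on $D(3)$ by an exact form, and
\begin{equation}\label{eq:size}
I_j\big(\Psi_u(z,\alpha)\big)\le\pi|z|^2+\varepsilon\qquad\text{for all }j .
\end{equation}
If $u$ is a leaf, $\Psi_u$ is the inclusion. Define $\Psi_v$ in the same way.

Let $F_0$ be the forest obtained by deleting the proper descendants of $u$ and $v$. Let $K$ be a twist torus of size $1+\varepsilon$ for $F_0$. Two of its coordinates, $z_u$ and $z_v$, belong to the leaves $u$ and $v$. Choose a path $g_\tau\in U(2)$ from the identity to the transposition, acting on these two coordinates. On $g_\tau K$ we have $I_u+I_v<2+2\varepsilon<3$. We may thus define
\[
L_\tau=(\Psi_u\times\Psi_v\times\mathrm{id})\big(g_\tau K\times Q_u\times Q_v\big).
\]
These are embedded Lagrangian tori. The periods of $\lambda$ on $L_\tau$ are those of $K$ on the first factor and zero on the other two. Hence $L_\tau$ is an exact isotopy. By \eqref{eq:size}, on $L_\tau$ we have
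\begin{align*}
\sum_jI_j&\le w(u)(I_u+\varepsilon)+w(v)(I_v+\varepsilon)+\big(n-w(u)-w(v)\big)(1+\varepsilon)\\
&\le(2+2\varepsilon)\max\{w(u),w(v)\}+n-w(u)-w(v)+n\varepsilon\\
&\le n+\kappa+3n\varepsilon<R .
\end{align*}

It remains to identify the ends. For $\tau=0$ and $\tau=1$, each of $I_u$ and $I_v$ is less than $1+\varepsilon$ on $g_\tau K$. So at depth $d$ in either subtree we may restrict $\psi$ to $\overline{D(1+\varepsilon+d\eta)}$. Together with the data of $K$, these restrictions are twist data of size $1+2\varepsilon\le R/n$. For $\tau=0$ their forest is $F$. For $\tau=1$ the map $\Psi_u$ is applied to the coordinate of $K$ that belongs to $v$, and vice versa, so their forest is $F'$. Lemma \ref{lem:choices} completes the proof.
\end{proof}

\section{Holomorphic discs and the energy formula}\label{sec:energy}

We begin with the displacement energy of toric fibers. The result is known, and we include the short argument. For $T(a)\subset B^{2n}(n+1)\subset\PP^n$ put $a_0=n+1-\sum_{j\ge1}a_j$.

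\begin{lemma}\label{lem:fiber}
We have $e_{\CC^n}(T(a))=\min_{j\ge1}a_j$. If $a_0,\dots,a_n$ are not all equal, then $e_{\PP^n}(T(a))=\min_{j\ge0}a_j$.
\end{lemma}

\begin{proof}
By Chekanov's theorem \cite{Ch98}, the displacement energy of a closed Lagrangian in $\CC^n$ or $\PP^n$ is at least the least area of a non-constant holomorphic sphere, or of a non-constant holomorphic disc with boundary on it. By \cite[Theorems 5.3 and 8.1]{CO}, the homogeneous coordinates of a holomorphic disc on $T(a)\subset\PP^n$ are multiples of Blaschke products, and its area is $\sum_{j\ge0}\mu_ja_j$, where $\mu_j\ge0$ are their degrees. Spheres have area at least $n+1$. In $\CC^n$ the same description of discs holds without $j=0$. This gives both lower bounds.

In $\CC^n$ the upper bound follows by displacing the smallest circle. In $\PP^n$ we use a probe, as in \cite{Mc}. Let $a_i$ be minimal, and choose $j$ with $a_j>a_i$. Fixing the moment coordinates $I_l=a_l$ for $l\ne i,j$ and reducing gives a sphere $\{[z_i:z_j]\}$ of area $a_i+a_j$. The torus is the preimage of a circle that bounds area $a_i$, less than half of the total. For any $\varepsilon>0$ this circle is displaced by a Hamiltonian $h_t\ge0$ with $\int\max h_t\,dt<a_i+\varepsilon$. Let $0\le\chi\le1$ be equal to $1$ near $a_i+a_j$ and to $0$ near $0$. Then $\chi(I_i+I_j)\,h_t([z_i:z_j])$ displaces $T(a)$ and has norm less than $a_i+\varepsilon$.
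\end{proof}

The next lemma says that a twist can be undone when $p$ is generic. This is the observation behind the use of versal deformations in \cite{CS10}.

\begin{lemma}\label{lem:untwist}
Let $\psi$ be a strip map on $\overline{D(c)}$, and let $0<a<c$. Suppose that $0<s+p_j<c_j$ for all $j$, and that $p$ has a unique smallest coordinate. Put $q_j=p_j-\min_ip_i$. Then $\Phi_\psi(T(a)\times T_k\times\{p\})$ is exactly isotopic to $T(a+q_1,\dots,a+q_k)$ in $\prod_jD(c_j)$.
\end{lemma}

\begin{proof}
Say $q_1=0$. Since $q_j>0$ for $j\ge2$, the formulas
\[
z_1=e^{2\pi i\alpha_1}\zeta,\qquad z_j=e^{2\pi i\alpha_j}\sqrt{|\zeta|^2+q_j/\pi}\quad(j\ge2)
\]
define a smooth embedding of $\CC\times T_k$ into $\CC^k$. It pulls $\lambda$ back to $\lambda+q\cdot d\alpha$. It maps $D(c')\times T_k$ into $\prod D(c_j)$, where $c'=\min_j(c_j-q_j)$.

Our torus is the image of $\gamma\times T_k$, where $\gamma$ is the image of the circle $T(a)$ under
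\[
z\longmapsto\zeta=\sqrt{(s(z)+p_1)/\pi}\;e^{2\pi i\varphi(z)} .
\]
This map is a symplectic embedding of $\overline{D(c)}$ into $D(c')$. So $\gamma$ is an embedded curve enclosing area $a$. Deform it in $D(c')$, through such curves, to the round circle $T(a)$. The corresponding tori form the required isotopy.
\end{proof}

\begin{theorem}[Energy formula]\label{thm:energy}
Let $\xi=(t,p)\ne0$ be small. Suppose that for each internal vertex $v$ the component of $p$ in $V_v$ has a unique smallest coordinate. Then
\[
e_{\CC^n}(\Theta_\xi)=1+\min_jt_j,\qquad e_{\PP^n}(\Theta_\xi)=1+\min_{y\in\Delta(F)}\langle y,\xi\rangle .
\]
\end{theorem}

\begin{proof}
The coordinates of $p$ are indexed by the vertices $e$ that are not roots. Put $q_e=p_e-\min_{e'}p_{e'}$, where $e'$ runs over the children of the parent of $e$. Define $a_v=1+t_j$ at the $j$-th root, and $a_e=a_v+q_e$ for each child $e$ of a vertex $v$.

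We claim that $\Theta_\xi$ is exactly isotopic in $D(b)^n$ to the product torus with area $a_\ell$ at each leaf $\ell$. We argue by induction along the construction of $\Phi_F$. Suppose that the torus obtained at some stage is exactly isotopic to $\prod T(a_v)$ in $\prod D(c_v)$, both products being over the current coordinates. Let $v$ be the next vertex to be twisted. Multiply the isotopy by $T_{k(v)}$, at the given value of $p$, and apply $\Phi_{\psi_v}$, which is defined over all of $D(c_v)$. This gives an exact isotopy at the next stage. It ends at a product of circles and one torus as in Lemma \ref{lem:untwist}. That lemma completes the induction.

All $q_e$ are non-negative, and each internal vertex has a child with $q_e=0$. So the least $a_\ell$ in the $j$-th tree is $1+t_j$. With Lemma \ref{lem:fiber} this proves the first formula.

The number $q_e$ contributes to exactly $w(e)$ leaves. Also, for each internal vertex $v$,
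\[
-\sum_{e}w(e)q_e=w(v)\min_ep_e-\sum_ew(e)p_e=\min_{y\in S_v}\langle y,p\rangle ,
\]
where $e$ runs over the children of $v$. Summing over $v$, we find
\[
a_0=n+1-\sum_\ell a_\ell=1-\sum_jn_jt_j+\sum_v\min_{y\in S_v}\langle y,p\rangle=1+\min_{y\in\Pi(F)}\langle y,\xi\rangle .
\]
If $a_0$ and the $a_\ell$ were all equal, they would all be $1$. This would force $t=0$ and $q=0$, and hence $\xi=0$. So Lemma \ref{lem:fiber} applies and gives the second formula.
\end{proof}

\section{Uniqueness in $\CC^n$}\label{sec:subcritical}

In $\CC^n$ we are free to rescale. We can therefore shrink a twist torus towards the isotropic torus $\Phi_F(\{0\}\times Q\times\{0\})$. This torus has dimension less than $n$, so the usual flexibility of subcritical embeddings applies to it. We use the following form of the $h$-principle.

\begin{theorem}[Gromov, Lees; see {\cite{Gr}, \cite{Le}, \cite[Chapter 16]{EM}}]\label{thm:GL}
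Let $N$ be an $n$-manifold. Two exact Lagrangian immersions $N\to\CC^n$ are joined by a path of exact Lagrangian immersions if their complexified differentials are homotopic as trivializations of $TN\otimes\CC$.
\end{theorem}

Let $Q$ be a torus of dimension $m=n-r$, where $r\ge1$. Put $W=\CC^r\times T^*Q=T^*(\RR^r\times Q)$, and regard $Q$ as the subset $\{z=0,\ p=0\}$ of $W$.

\begin{lemma}\label{lem:germs}
Let $\Phi_0,\Phi_1$ be exact symplectic embeddings of a neighbourhood of $Q\subset W$ into $\CC^n$, with null-homotopic differentials. Then on a smaller neighbourhood they are joined by a path of exact symplectic embeddings.
\end{lemma}

\begin{proof}
We first find a path of immersions. Let $N\subset\RR^r\times Q$ be the product of a small open ball with $Q$. By Theorem \ref{thm:GL}, the maps $\Phi_i|_N$ are joined by exact Lagrangian immersions. Weinstein's neighbourhood theorem, with a parameter, extends them to a path of symplectic immersions $G_t$ of a neighbourhood of $Q$ in $W$.

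For $i=0,1$ the germ $h_i=\Phi_i^{-1}G_i$ is a symplectomorphism that fixes the zero section pointwise. Let $\mu_\sigma$ be multiplication by $\sigma$ in the fibers of $T^*N$. The symplectomorphisms $\mu_\sigma^{-1}h_i\mu_\sigma$, for $0<\sigma\le1$, fix the zero section and extend smoothly to the identity at $\sigma=0$. After adding these paths at the two ends, we may assume that $G_i=\Phi_i$. Each $G_t$ is exact on a tubular neighbourhood of $Q$, because $G_t^*\lambda$ is exact on $Q$.

Next we remove the double points on $Q$. By compactness there is $\rho>0$ such that every map sufficiently $C^1$-close to some $G_t|_Q$ separates distinct points at distance less than $2\rho$. Choose compactly supported functions $H_1,\dots,H_l$ on $W$ whose Hamiltonian vector fields span $T_xW\oplus T_yW$ for all $x,y\in Q$ at distance at least $\rho$. For $\nu\in\RR^l$ let $\chi_\nu$ be the time-one map of $\sum\nu_iH_i$, and put
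\[
G_t^\nu=G_t\circ\chi_{t(1-t)\nu}.
\]
The map $(t,x,y,\nu)\mapsto G_t^\nu(x)-G_t^\nu(y)\in\CC^n$ is a submersion on the set where $0<t<1$, $\operatorname{dist}(x,y)>\rho$ and $\nu$ is small. By Sard's theorem, its restriction to almost every small $\nu$ is transverse to $0$. Since $2m+1<2n$, such a restriction has no zeros.

For this $\nu$, each $G_t^\nu$ is an exact symplectic immersion that is injective on $Q$. By compactness they are all embeddings on one neighbourhood of $Q$.
\end{proof}

\begin{theorem}[Uniqueness theorem]\label{thm:unique}
If $F$ and $F'$ both have $n$ leaves and $r$ trees, then $\Theta(F)$ and $\Theta(F')$ are Hamiltonian isotopic in $\CC^n$.
\end{theorem}

\begin{proof}
Identify the tori $Q$ of the two forests by a group isomorphism. Then $\Phi_F$ and $\Phi_{F'}$ are both defined on $U=D(c)^r\times\{|p|<\delta\}\subset W$ for some $c>1$ and $\delta>0$. The twist tori are the images of $L=T(1,\dots,1)\times Q\times\{0\}$.

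For $0<\sigma\le1$ the map $\delta_\sigma(z,\alpha,p)=(\sigma z,\alpha,\sigma^2p)$ sends $U$ into itself and multiplies $\lambda+p\cdot d\alpha$ by $\sigma^2$. If $\Phi$ is an exact symplectic embedding, then so is $\Phi^\sigma=\sigma^{-1}\Phi\circ\delta_\sigma$. Hence $\Theta(F)$ is exactly isotopic to $\Phi_F^\sigma(L)$ for every $\sigma$, and likewise for $F'$.

By Lemmas \ref{lem:gauss} and \ref{lem:germs}, $\Phi_F$ and $\Phi_{F'}$ are joined by exact symplectic embeddings $\Phi_t$ of a neighbourhood of $Q$. For small $\sigma$ this neighbourhood contains $\delta_\sigma(L)$. Then $\Phi_t^\sigma(L)$ is an exact isotopy from $\Phi_F^\sigma(L)$ to $\Phi_{F'}^\sigma(L)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Three leaves}
There are four forests with three leaves, and their profiles are distinct. So there are four classes of twist tori in $\PP^3$. The trees $A$ and $B$ of Example \ref{ex:three} give tori that are not symplectomorphic in $\PP^3$ but are Hamiltonian isotopic in $\CC^3$.

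In general, the forests whose internal vertices lie on one descending path realize every subset of $\{2,\dots,n\}$ as the set of internal weights. Hence there are at least $2^{n-1}$ classes in $\PP^n$, compared with $n$ in $\CC^n$.

\subsection{The square of the Chekanov torus}
Let $\Theta\subset\CC^2$ be the Chekanov torus. The products $\Theta\times\Theta$ and $\Theta(B)\times T(1)$ come from binary forests with two trees. Their profiles are $\{1+1,\ 1+1\}$ and $\{2+1,\ 1+1\}$. By Theorem \ref{thm:ball}, they are Hamiltonian isotopic in $B^8(R)$ if and only if $R>5$.

\subsection{Different forests with the same torus in $\PP^n$}

\begin{corollary}
Non-isomorphic forests with $n$ leaves can give Hamiltonian isotopic twist tori in $\PP^n$ if and only if $n\ge7$.
\end{corollary}

\begin{proof}
For a tree $C$, let $C^+$ be the tree whose root has two children, namely the root of $C$ and a leaf. The forests $A^+\sqcup B$ and $B^+\sqcup A$ have seven leaves and are not isomorphic. Both have the profile
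\[
\{3+1,\ 1+1+1,\ 2+1,\ 1+1\}.
\]
Adding isolated leaves gives such a pair for every $n\ge7$.

Now let $n\le6$. By Lemma \ref{lem:zero} and Theorem \ref{thm:proj}, it suffices to show that an exchange of cost $0$ does not change the isomorphism type. This is clear if the two subtrees are isomorphic. Otherwise their common weight is at least $3$, so they contain all the leaves. Their roots are then the only two roots of the forest, or the only two children of its single root. In either case the exchange has no effect.
\end{proof}

\section{Discussion: forests that are not binary}\label{sec:discussion}

There are finitely many forests with $n$ leaves, and the isotopies of Theorem \ref{thm:flat} have compact support. Hence there is a number $R_0(n)$ such that, for $R\ge R_0(n)$, the number of trees classifies all twist tori in $B^{2n}(R)$. Together with Theorem \ref{thm:proj}, this leaves only the range $n+1<R<R_0(n)$, and only for pairs of forests that are not both binary.

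Our methods do not decide this range. An exchange preserves the number of children of every vertex, so it cannot turn the tree $A$ into the tree $B$. For that we used Theorem \ref{thm:GL}, which gives no useful bound on the size of the isotopy. On the other hand, the obstruction of Section \ref{sec:energy} disappears once $R>n+1$. The discs through the hyperplane at infinity then have area at least about $R-n>1$, and they no longer contribute to the minimum. We do not know whether $\Theta(A)$ and $\Theta(B)$ are Hamiltonian isotopic in $B^6(R)$ for every $R>4$.

\end{document}
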